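\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\diag}{diag}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\title{Seshadri constants on abelian surfaces\\ by counting theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

The Seshadri constant of a polarized abelian surface $(X,L)$ is the number
$$
   \eps(X,L)=\inf_C\frac{L\cdot C}{\mult_xC}\ ,
$$
where $C$ runs through the irreducible curves containing a fixed point $x$.
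Translations show that the choice of $x$ is irrelevant.
Bauer \cite[Theorem 6.1]{Bau} computed this number for every abelian surface
of Picard number one. The aim of this note is to prove his theorem in full by
an elementary dimension count.

For $L$ of type $(1,d)$, the theorem says that $\eps(X,L)=\sqrt{2d}$ if $2d$
is a square. Otherwise $\eps(X,L)=2dk_0/\ell_0$, where $(k_0,\ell_0)$ is the
smallest positive solution of Pell's equation $\ell^2-2dk^2=1$. In the latter
case it also describes the curve that attains the infimum. The complete
statement is Theorem \ref{main} below.

The upper bound is due to Bauer and Szemberg \cite{BauSze}, who found a
sufficiently singular divisor by counting even theta functions. The difficulty
lies in the lower bound and in the description of the curve. For these, Bauer
blows up the sixteen halfperiods and shows that a curve with
$L\cdot C/\mult_0C<\sqrt{2d}$ descends to a $(-2)$-curve on the Kummer surface.
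This leaves four values for $(\mult_0C)^2-C^2$, which he treats separately,
using the possible numbers of odd halfperiods of a symmetric line bundle and
the divisibility of totally symmetric bundles. When $2d$ is a square he appeals
to a bound of Steffens \cite{Ste}, which rests on the deformation argument of
Ein and Lazarsfeld \cite{EinLaz}. The later treatments known to us also pass
through the Kummer surface. Bauer and Schmidt \cite[Section 1]{BauSch} extend
the analysis of such curves to arbitrary Picard number. Roulleau and Sarti
\cite[Sections 2.3 and 2.4]{RouSar} study the corresponding $(-2)$-class by
means of the N\'eron--Severi lattice of the Kummer surface, which has rank $17$.

We show that the count which gives the upper bound gives everything else as
well. Our model is the classical way of bounding the singularities of an
irreducible plane curve, which goes back to Maclaurin (see
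\cite[Section 5.4]{Ful}): one passes an auxiliary curve through the singular
points and through further points of the curve, and applies B\'ezout's theorem.
Carried out with even theta functions, this yields a single inequality,
Proposition \ref{key}. Pell's equation, the smoothness of the curve away from
one point, and the case where $2d$ is a square can all be read off from it.
The proof thus dispenses with blow-ups, the Kummer surface, the adjunction
formula, the enumeration of odd halfperiods, and the results of \cite{Ste} and
\cite{EinLaz}.

Section \ref{theta} recalls the classical dimension count, with proof.
Section \ref{symmetric} contains the new argument, and in Section
\ref{seshadri} we deduce the theorem. There we keep three short steps from
earlier work: the uniqueness and symmetry of the curve from \cite{Bau}, the
singular divisor from \cite{BauSze}, and the final comparison of two solutions
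of Pell's equation as in \cite{BauSch}.

\medskip\noindent
\emph{Notation and Conventions.}
The ground field is $\CC$. Line bundles are written additively, and $\equiv$
stands for numerical equivalence. Irreducible curves are understood to be
reduced. A curve or line bundle on an abelian surface is \emph{symmetric} if it
is preserved by $\iota:x\mapsto-x$. By the \emph{intersection inequality} we
mean the bound
$$
   D\cdot C\ge\sum_x\mult_xD\cdot\mult_xC
$$
for an irreducible curve $C$ and an effective divisor $D$ not containing it.

\section{Even and odd theta functions}\label{theta}

Consider an abelian surface $X$ with an ample line bundle $L$ of type $(1,d)$,
so that $L^2=2d$. Only the numerical class of $L$ matters for the theorem, and
we take $L$ to be symmetric throughout.

If $M$ is a symmetric line bundle, then $\iota$ lifts to a unique involution of
$M$ that is the identity on the fibre over $0$. These lifts are compatible with
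tensor products. They split $H^0(M)$ into the eigenspaces $H^0(M)^+$ and
$H^0(M)^-$ of \emph{even} and \emph{odd} sections, whose dimensions we denote
by $h^0(M)^\pm$. The following estimates are classical
(cf.\ \cite[Section 4.6]{BL}).

\begin{lemma}\label{count}
Let $M\equiv nL$ be a symmetric line bundle, where $n\ge1$.
\begin{itemize}
\item[\rm(a)]
   One has $h^0(M)^\pm\le\frac14M^2+c$, where $c=2$ if $n$ is even and the
   sign is $+$, and $c=1$ in all other cases.
\item[\rm(b)]
   If $n$ is even and $M=nL$, then $h^0(M)^+=\frac14M^2+2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $X=\CC^2/(\tau\Z^2+\Delta\Z^2)$, where $(\tau,\Delta)$ is a period matrix
for $(X,L)$ and $\Delta=\diag(1,d)$. By the Appell--Humbert theorem, written
with classical factors of automorphy \cite[Sections 2.2, 2.3 and 3.2]{BL}, the
sections of $M$ are the entire functions satisfying
\begin{align*}
   \theta(z+\Delta v)&=\chi_1(v)\,\theta(z)\ ,\\
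   \theta(z+\tau v)&=\chi_2(v)\,e^{-\pi in(v\cdot\tau v+2v\cdot z)}\,\theta(z)
\end{align*}
for all $v\in\Z^2$. Here $\chi_1,\chi_2:\Z^2\to\{\pm1\}$ are characters
depending on $M$, and they are trivial in case (b). The involution is
$\theta(z)\mapsto\theta(-z)$.

The first equation says that $\theta$ has a Fourier expansion
$$
   \theta(z)=\sum_{u\in U}b_u\,e^{\pi i(u\cdot\tau u/n+2u\cdot z)}\ ,
$$
where $U=-U\subset\R^2$ is the coset of $\Delta^{-1}\Z^2$ determined by
$\chi_1$. The second says that $b_{u+nv}=\chi_2(v)b_u$. All such series
converge, since $\operatorname{Im}\tau>0$. Hence $H^0(M)$ has a basis
$(\theta_w)$ indexed by the $n^2d=\frac12M^2$ classes $w\in U/n\Z^2$, where
$\theta_w$ has coefficients $\pm1$ on $w$ and $0$ elsewhere. The involution
sends $\theta_w$ to $\pm\theta_{-w}$. If $t$ is its trace, then
$$
   h^0(M)^\pm=\tfrac14M^2\pm\tfrac12t\ .
$$

Now $t$ is a sum of signs, one for each of the four elements of the group
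$\frac n2\Z^2/n\Z^2$ that lies in the coset $U/n\Z^2$. There are $0$, $1$, $2$
or $4$ such elements. If there are at most two, then $|t|\le2$. If there are
four, then $U$ contains $0$ and $(\frac n2,0)$, so $n$ is even; moreover
$\theta_0$ is even, so $-2\le t\le4$. This proves (a). In case (b) all four
elements occur, each with the sign $+$, and $t=4$.
\end{proof}

We will also use three local observations.

\begin{lemma}\label{local}
Let $M\equiv nL$ be a symmetric line bundle, where $n\ge1$.
\begin{itemize}
\item[\rm(a)]
   A non-zero section $s\in H^0(M)^\pm$ satisfies $(-1)^{\mult_0s}=\pm1$.
\item[\rm(b)]
   Vanishing to order at least $2q$ at $0$ imposes at most $q^2$ linear
   conditions on $H^0(M)^+$.
\item[\rm(c)]
   Suppose that $n$ is even and $M=nL$. If $s\in H^0(M)^+$ vanishes at a point
   $y$ with $y=-y$, then $\mult_ys\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
The Taylor series at $0$ of an even (odd) theta function has only terms of even
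(odd) degree. This gives (a). It also gives (b), because there are
$1+3+\dots+(2q-1)=q^2$ monomials of even degree less than $2q$ in two
variables. In (c), the involution acts by $\pm1$ on the fibre $L_y$, hence
trivially on $M_y$, whereas it acts by $-1$ on $T_yX$. The differential
$ds:T_yX\to M_y$ is equivariant and must therefore vanish.
\end{proof}

\section{Singularities of symmetric curves}\label{symmetric}

We keep $(X,L)$ as in Section \ref{theta}, and ask how singular an irreducible
symmetric curve can be at the origin and at one further point.

\begin{proposition}\label{key}
Let $C\equiv aL$ be an irreducible symmetric curve, and let $y\ne0$ be a point
of $C$. Put $m=\mult_0C$ and $\mu=\mult_yC$. Then
$$
   m^2-C^2\le
   \begin{cases}
      8-4\mu & \text{if $a$ and $m$ are both even,}\\
      5-4\mu & \text{otherwise.}
   \end{cases}
$$
\end{proposition}

We impose enough conditions on an even theta function to make it vanish along
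$C$. After division by the equation of $C$, the solutions lie in a space whose
dimension is bounded by Lemma \ref{count}.

\begin{proof}
Put $q=\lfloor m/2\rfloor$. Let $N=2pL$, where the integer $p$ is so large that
$2p>a$ and that the integer
$$
   r=\tfrac12N\cdot C-qm-\mu+2
$$
is positive. Choose points $y_1=y,\,y_2,\dots,y_r$ of $C\setminus\{0\}$ such
that the sets $\{y_i,-y_i\}$ are pairwise disjoint, and consider
$$
   V=\{\,s\in H^0(N)^+\mid \mult_0s\ge2q,\ s(y_1)=\dots=s(y_r)=0\,\}\ .
$$
The line bundle $M=N-C\equiv(2p-a)L$ is symmetric. Lemmas \ref{count}(b) and
\ref{local}(b) give
\begin{equation}\label{lower}
   \dim V\ge\tfrac14N^2+2-q^2-r=\tfrac14(M^2-C^2)+q(m-q)+\mu\ .
\end{equation}

We claim that every $s\in V$ vanishes along $C$. Suppose that some $s$ does
not, and apply the intersection inequality to its divisor $D$. The origin
contributes at least $2qm$. Each set $\{y_i,-y_i\}$ contributes at least
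$2\mult_{y_i}C$: if $y_i\ne-y_i$ this holds because $C$ and $D$ are symmetric,
and if $y_i=-y_i$ it holds by Lemma \ref{local}(c). Therefore
$$
   N\cdot C\ge2qm+2\mu+2(r-1)=N\cdot C+2\ ,
$$
and this contradiction proves the claim.

Let $\theta$ be a section of $\OO_X(C)$ with divisor $C$. As $C$ is symmetric,
$\theta$ is an eigenvector of the involution, and its sign is $(-1)^m$ by Lemma
\ref{local}(a). So $s\mapsto s/\theta$ embeds $V$ into the
$(-1)^m$-eigenspace of $H^0(M)$. By Lemma \ref{count}(a),
\begin{equation}\label{upper}
   \dim V\le\tfrac14M^2+c\ ,
\end{equation}
where $c=2$ if $a$ and $m$ are both even, and $c=1$ otherwise. Comparing
\eqref{lower} with \eqref{upper}, we find
$$
   4q(m-q)-C^2\le4c-4\mu\ .
$$
The proposition follows, since $4q(m-q)$ equals $m^2$ for even $m$ and $m^2-1$
for odd $m$.
\end{proof}

\section{Seshadri constants in Picard number one}\label{seshadri}

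Consider now Pell's equation
\begin{equation}\label{pell}
   \ell^2-2dk^2=1\ .
\end{equation}
If $2d$ is a square, it has no solution in positive integers, because two
positive squares never differ by $1$. If $2d$ is not a square, it has such
solutions by Lagrange's theorem, and the one with the smallest $\ell$ is called
\emph{primitive}.

\begin{theorem}[Bauer]\label{main}
Let $X$ be an abelian surface with $\NS(X)\cong\Z$, and let $L$ be an ample
line bundle of type $(1,d)$ on $X$, where $d\ge1$.
\begin{itemize}
\item[\rm(a)]
   If $2d$ is a square, then $\eps(X,L)=\sqrt{2d}$.
\item[\rm(b)]
   If $2d$ is not a square, and $(k_0,\ell_0)$ is the primitive solution of
   \eqref{pell}, then
   $$
      \eps(X,L)=\frac{2dk_0}{\ell_0}
      =\sqrt{2d\Bigl(1-\frac1{\ell_0^2}\Bigr)}
      =\frac{2d}{\sqrt{2d+1/k_0^2}}<\sqrt{2d}\ .
   $$
   Up to translation, exactly one pair $(C,x)$ of an irreducible curve $C$ and
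   a point $x\in C$ satisfies $L\cdot C/\mult_xC=\eps(X,L)$. For this pair,
   either
   $$
      C\equiv k_0L\ \text{ and }\ \mult_xC=\ell_0\ ,
   $$
   or
   $$
      C\equiv2k_0L\ \text{ and }\ \mult_xC=2\ell_0\ .
   $$
   The curve $C$ is singular at $x$ and smooth everywhere else.
\end{itemize}
\end{theorem}

\begin{proof}
After a translation we may work at $x=0$. Being of type $(1,d)$, the class of
$L$ is primitive, so it generates $\NS(X)$. Let $C\equiv aL$ be an irreducible
curve with $m=\mult_0C\ge1$. We call $C$ \emph{sub-maximal} if
$L\cdot C/m<\sqrt{2d}$. This is equivalent to $m>a\sqrt{2d}$, and hence to
$m^2>C^2$.

\medskip\noindent
\emph{Step 1: There is at most one sub-maximal curve.}
Two distinct ones, with invariants $(a,m)$ and $(a',m')$, would have
intersection number $2daa'<mm'$, contrary to the intersection inequality. In
particular, a sub-maximal curve $C$ is symmetric, since $\iota(C)$ is
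sub-maximal too.

\medskip\noindent
\emph{Step 2: A sub-maximal curve $C$ is smooth away from $0$ and gives a
solution of \eqref{pell}.}
Apply Proposition \ref{key} to an arbitrary point $y\ne0$ of $C$, with
$\mu=\mult_yC\ge1$. If $a$ and $m$ are both even, then the positive integer
$m^2-C^2=m^2-2da^2$ is divisible by $4$, so
$$
   4\le m^2-2da^2\le8-4\mu\ .
$$
Otherwise we have
$$
   1\le m^2-2da^2\le5-4\mu\ .
$$
In both cases $\mu=1$ and equality holds throughout. Thus $C$ is smooth at $y$,
and $(a,m)$ equals $(2k,2\ell)$ or $(k,\ell)$ for a solution $(k,\ell)$ of
\eqref{pell} in positive integers. Consequently
\begin{equation}\label{quotient}
   \frac{L\cdot C}m=\frac{2dk}{\ell}=\sqrt{2d\Bigl(1-\frac1{\ell^2}\Bigr)}\ .
\end{equation}

\medskip\noindent
\emph{Step 3: If $k,\ell$ are positive integers with $\ell^2\le2dk^2+1$, then
some irreducible curve $C$ through $0$ satisfies
$L\cdot C/\mult_0C\le2dk/\ell$.}
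By Lemma \ref{count}(b) we have $h^0(2kL)^+=2dk^2+2>\ell^2$. So Lemma
\ref{local}(b) provides a divisor $D\in|2kL|$ with $\mult_0D\ge2\ell$, and
hence with $L\cdot D/\mult_0D\le2dk/\ell$. Degree and multiplicity are
additive, so one of the components of $D$ through $0$ satisfies the same bound.

\medskip
Suppose now that $2d$ is a square. Then \eqref{pell} has no positive solution,
so by Step 2 there is no sub-maximal curve, and $\eps(X,L)\ge\sqrt{2d}$.
Step 3 with $(k,\ell)=(1,\sqrt{2d})$ gives the opposite inequality. This
proves (a).

If $2d$ is not a square, then Step 3 applied to $(k_0,\ell_0)$ yields an
irreducible curve $C$ with
$$
   \frac{L\cdot C}{\mult_0C}\le\frac{2dk_0}{\ell_0}
   =\sqrt{2d\Bigl(1-\frac1{\ell_0^2}\Bigr)}<\sqrt{2d}\ .
$$
By Step 1 it is the only sub-maximal curve. It therefore computes $\eps(X,L)$
at $0$, and no other curve does. Let $(k,\ell)$ be the solution attached to $C$
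in Step 2. Comparing the last display with \eqref{quotient}, we get
$\ell\le\ell_0$, and so $(k,\ell)=(k_0,\ell_0)$. Hence
$\eps(X,L)=2dk_0/\ell_0$, and the other expressions for this number follow from
\eqref{pell}. By Step 2, the class and the multiplicity of $C$ are as stated,
and $C$ is smooth away from $0$. It is singular at $0$ because $\ell_0>1$. This
proves (b).
\end{proof}

\begin{remark}
Both alternatives in (b) occur \cite[Remark 6.3]{Bau}: the sub-maximal curve
has $(a,m)=(4,6)$ for $d=1$, and $(a,m)=(1,3)$ for $d=4$. These curves show
that neither of the constants $8$ and $5$ in Proposition \ref{key} can be
lowered.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bau}
Bauer, Th.: Seshadri constants on algebraic surfaces.
Math. Ann. 313, 547--583 (1999). arXiv:math/9903072

\bibitem{BauSch}
Bauer, Th., Schmidt, M.: Seshadri constants on principally polarized abelian
surfaces with real multiplication. arXiv:2008.09216

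\bibitem{BauSze}
Bauer, Th., Szemberg, T.: Seshadri constants of abelian surfaces. Appendix to:
Bauer, Th.: Seshadri constants and periods of polarized abelian varieties.
Math. Ann. 312, 607--623 (1998). arXiv:math/9806139

\bibitem{BL}
Birkenhake, Ch., Lange, H.: Complex abelian varieties. Second edition.
Grundlehren der math. Wiss. 302, Springer, 2004

\bibitem{EinLaz}
Ein, L., Lazarsfeld, R.: Seshadri constants on smooth surfaces.
Ast\'erisque 218, 177--186 (1993)

\bibitem{Ful}
Fulton, W.: Algebraic curves. Benjamin, 1969

\bibitem{RouSar}
Roulleau, X., Sarti, A.: Explicit Nikulin configurations on Kummer surfaces.
arXiv:1907.12215

\bibitem{Ste}
Steffens, A.: Remarks on Seshadri constants.
Math. Z. 227, 505--510 (1998)

\end{thebibliography}

\end{document}
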